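\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\title{\textbf{Predator-prey dynamics with conversion:\\ a proof of the Finn--Stauffer conjecture}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a growth model of Finn \& Stauffer in which preys invade vacant sites at rate $1$ and turn into predators at rate $\rho$, while predators invade all other sites at rate $\lambda$. We prove their conjecture on the survival of the preys on $\Z^d$, for every $d\geq 2$: survival is possible for every $\lambda<1$ if $\rho$ is small, and it is possible for small $\lambda$ up to a sharp threshold $\rho_c$, which is the critical value of the SIR epidemic. The proof combines a coupling with two independent families of passage times and a renormalization that requires no monotonicity. We also find the threshold on Galton--Watson trees as $\rho\to0$, answer a question on chase-escape with conversion, and show that with suitable Gamma clocks a much slower prey survives chase-escape on $\Z^2$.
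\end{abstract}

\section{Introduction}

This paper is about the survival of a prey which produces its own predators. Informally, each vertex of a graph is vacant, red (a prey) or blue (a predator). Red spreads to vacant neighbors at rate $1$, every red vertex converts to blue at rate $\rho>0$, and blue spreads to vacant and red neighbors at rate $\lambda>0$. Initially the root is red and all other vertices are vacant. This model, which we call the conversion process, is due to Finn \& Stauffer \cite{FS}. It is a variant of the escape model of Kordzakhia \cite{Kord}, which has no conversion and starts with one predator. More red means more places where blue can be born, so the usual monotone couplings fail.

Finn \& Stauffer proved that on $\Z^d$, for each $\rho>0$, red dies out when $\lambda$ exceeds some $\lambda'(\rho)<1$. They also proved that red dies out for all $\lambda$ when $\rho$ is very large, and that it can survive when both $\rho$ and $\lambda$ are very small. They conjectured that for every $d\geq2$ \cite[Conjecture 1.4]{FS}:
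\begin{enumerate}
\item[(a)] for every $\lambda<1$, red survives with positive probability if $\rho$ is small enough;
\item[(b)] there is $\rho_c\in(0,\infty)$ such that red survives with positive probability if $\rho<\rho_c$ and $\lambda$ is small enough, and dies out for every $\lambda>0$ if $\rho>\rho_c$.
\end{enumerate}

We prove both statements. Our starting point is the idea used by Kortchemski \cite{Kor} for chase-escape on trees: sample the passage times of the two species independently and in advance, and read off the fate of the prey from its lead along a path. On a tree, this gives a branching random walk killed at $0$. On $\Z^d$, it gives inequalities which hold in a box whatever happens outside, provided that time is counted from the first occupation of the box. We show that these local inequalities suffice.

\paragraph{The conversion process.} Consider a locally finite graph with root $0$. Attach to each vertex $x$ the following independent clocks: a conversion time $C(x)$ and, for each neighbor $y$, passage times $\xi(x,y)$ and $\zeta(x,y)$. Unless stated otherwise, they are exponential with respective rates $\rho$, $1$ and $\lambda$. Let $R(x),B(x)\in[0,\infty]$ be the times at which $x$ turns red and blue, and let $\tau(x)=\min(R(x),B(x))$ be its occupation time. We start with $R(0)=0$ and apply three rules.
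\begin{enumerate}
\item[1.] At time $R(x)+\xi(x,y)$, if $x$ is red and $y$ is vacant, then $y$ turns red.
\item[2.] At time $R(x)+C(x)$, if $x$ is red, then it turns blue.
\item[3.] At time $B(x)+\zeta(x,y)$, if $y$ is not blue, then it turns blue.
\end{enumerate}
For each color, at most one of the two clocks of an edge is relevant, so using unoriented edges gives the same law. Replacing the time in rule 3 by $\max(B(x),R(y))+\zeta(x,y)$ gives \emph{chase-escape with conversion} \cite{Bai}, where blue only spreads to red vertices. On the graphs considered here, finitely many events occur in finite time. We say that red \emph{survives} if infinitely many vertices are ever red, or equivalently if there are red vertices at all times.

\paragraph{Coupling with independent passage times.} The following form of the coupling of \cite[Theorem 1]{Kor} remains true in the presence of cycles and conversions.

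\begin{prop}\label{prop:coupling}
The following holds for both processes.
\begin{enumerate}
\item[(i)] If $B(y)<\infty$, there is a path $x_0,\dots,x_j=y$, the \emph{blue lineage} of $y$, with $B(x_0)=R(x_0)+C(x_0)$ and $B(x_{i+1})\geq B(x_i)+\zeta(x_i,x_{i+1})$ for $i<j$.
\item[(ii)] If $R(y)<\infty$, there is a path $0=x_0,\dots,x_j=y$, the \emph{red lineage} of $y$, with $R(x_{i+1})=R(x_i)+\xi(x_i,x_{i+1})$ and $\xi(x_i,x_{i+1})<C(x_i)$ for $i<j$.
\item[(iii)] Let $x_0,\dots,x_j$ be a path, let $\tau(x_0)\leq t_0<\infty$ and set $t_{i+1}=t_i+\xi(x_i,x_{i+1})$. If the \emph{lead} $B(x_i)-t_{i+1}$ is positive for every $i<j$, then $\tau(x_j)\leq t_j$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i) and (ii), trace back the cause of each change of color. For (iii), suppose that $\tau(x_i)\leq t_i$. Then $B(x_i)>\tau(x_i)+\xi(x_i,x_{i+1})$, so $x_i$ turns red at time $\tau(x_i)$ and is still red when its clock towards $x_{i+1}$ rings. Hence $\tau(x_{i+1})\leq t_{i+1}$.
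\end{proof}

\paragraph{The conversion process on $\Z^d$.} Theorems \ref{thm:rare}, \ref{thm:slow} and \ref{thm:tree} below hold both for the conversion process and for chase-escape with conversion. Our first main result establishes (a).

\begin{thm}\label{thm:rare}
Let $d\geq2$, $\lambda_0\in(0,1)$ and $\varepsilon>0$. There exists $\rho_0>0$ such that, for all $\lambda\leq\lambda_0$ and $\rho\leq\rho_0$, red survives on $\Z^d$ with probability at least $1-\varepsilon$.
\end{thm}

Call an oriented edge $(x,y)$ \emph{open} if $\xi(x,y)<C(x)$, and let $\theta(\rho)$ be the probability that infinitely many sites can be reached from $0$ by open paths. This is the survival probability of the SIR epidemic with infection rate $1$ and recovery rate $\rho$. Its critical value $\rho_c=\sup\{\rho:\theta(\rho)>0\}$ belongs to $(0,\infty)$, see \cite{Kuu}. Our second main result establishes (b).

\begin{thm}\label{thm:slow}
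Let $d\geq2$.
\begin{enumerate}
\item[(i)] For every $\rho_0\in(0,\rho_c)$ there exists $\lambda_0>0$ such that, for all $\rho\leq\rho_0$ and $\lambda\leq\lambda_0$, red survives on $\Z^d$ with positive probability.
\item[(ii)] If $\rho>\rho_c$, then red dies out almost surely for every $\lambda>0$.
\end{enumerate}
\end{thm}

Bailey et al.\ \cite{Bai} normalize chase-escape with conversion so that blue has rate $1$. Let $\alpha$ be the conversion rate, and let $\beta_c(\alpha)$ be the supremum of the red rates $\beta$ for which red dies out almost surely. They proved that $\beta_c(\alpha)$ is of order $\alpha$ as $\alpha\to\infty$, and asked whether $\beta_c(\alpha)/\alpha$ converges.

\begin{cor}
On $\Z^d$ with $d\geq2$, we have $\beta_c(\alpha)/\alpha\to1/\rho_c$ as $\alpha\to\infty$.
\end{cor}

Indeed, a time change gives $\lambda=1/\beta$ and $\rho=\alpha/\beta$. By Theorem \ref{thm:slow}, red dies out if $\beta<\alpha/\rho_c$. Given $\rho_0<\rho_c$, it can survive for every $\beta\geq\alpha/\rho_0$ as soon as $\alpha\geq\rho_0/\lambda_0$.

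The closest earlier argument is the multi-scale encapsulation of Sidoravicius \& Stauffer \cite{SS} for first passage percolation in a hostile environment. Finn \& Stauffer suggested it as a route to (a), while noting that it does not apply directly. Dauvergne \& Sly \cite{DS} gave a version for a very slow second type, which is used in \cite{FS}. We borrow from these works the idea of enclosing defects scale by scale, and from H\"aggstr\"om \& Pemantle \cite{HP} the idea that a slightly faster species can spiral around a slower one. The new ingredient is a local property of the function $\tau$ alone, with no reference to colors, which is inherited from one scale to the next (Proposition \ref{prop:crit} and Lemma \ref{lem:step}).

\paragraph{The conversion process on Galton--Watson trees.} On regular trees, Finn \& Stauffer showed that red can survive for small $\rho$ when $\lambda$ is below some unspecified value larger than $1$. They asked whether a power-law degree distribution allows survival for every $\lambda$. The killed branching random walk gives the exact threshold whenever the mean is finite.

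\begin{thm}\label{thm:tree}
Consider a Galton--Watson tree with mean offspring $m\in(1,\infty)$, and set $\lambda_\star=2m-1+2\sqrt{m(m-1)}$. If $\lambda\geq\lambda_\star$, red dies out almost surely for every $\rho>0$. If $\lambda<\lambda_\star$, red survives with positive probability for all small enough $\rho$.
\end{thm}

The number $1/\lambda_\star$ is the critical value of chase-escape without conversion \cite{Kord,Bor}.

\paragraph{Slow preys in the plane.} The usual chase-escape process is obtained from chase-escape with conversion by taking $C(x)=\infty$ for $x\neq0$ and giving $C(0)$ the law of $\zeta$. Martin conjectured that, with exponential clocks, a red slower than blue can survive on $\Z^2$ (see \cite{DJT}). Durrett, Junge \& Tang \cite{DJT} proved that a stochastically slower red can survive on the oriented lattice in high dimension, for certain two-valued clocks, and left the planar case open. Our method gives such a result on the usual lattice in every dimension $d\geq2$.

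\begin{thm}\label{thm:gamma}
Let $d\geq2$ and $s\geq1$. There exists $\kappa_0>0$ such that the following holds for $\kappa\in(0,\kappa_0)$. In the chase-escape process on $\Z^d$ where $\zeta$ and $\xi/s$ have the Gamma law of shape $\kappa$ and scale $1$, red survives with positive probability.
\end{thm}

As in \cite{DJT}, blue is held back because the set reached by red is sparse. Martin's conjecture concerns $\kappa=1$, and we do not prove it.

\paragraph{Structure of the paper.} Section \ref{sec:conv} treats the conversion process and Section \ref{sec:gamma} treats Gamma clocks. The finite-size criterion used in both is proved in Section \ref{sec:tech}.

\section{The conversion process}\label{sec:conv}

We begin with trees, where the lead can be followed along a whole ray, and then turn to $\Z^d$.

\subsection{Killed branching random walks}

On a tree, write $\xi(u\to w)$ and $\zeta(u\to w)$ for the sums of the clocks along the path from $u$ to $w$.

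\begin{proof}[Proof of Theorem \ref{thm:tree}]
Let $\lambda\geq\lambda_\star$. If $u$ is ever red, then $\xi(0\to u)=R(u)<B(u)\leq C(0)+\zeta(0\to u)$, and the same holds for its ancestors. So $u$ is alive in the branching random walk with displacements $\zeta-\xi$, started from $C(0)$ and killed below $0$. Put $\vartheta=(\lambda-1)/2>0$. Then
$$m\,\mathbb{E}\big[e^{\vartheta(\zeta-\xi)}\big]=\frac{4m\lambda}{(1+\lambda)^2}\leq1,$$
and the law of $\zeta-\xi$ tilted by $e^{\vartheta(\zeta-\xi)}$ is symmetric. Let $(S_j)$ be a random walk with this tilted law, started from $C(0)$. Given $C(0)$, the expected number of living vertices in generation $j$ is at most $e^{\vartheta C(0)}\P(S_1,\dots,S_j\geq0\mid S_0)$, which tends to $0$. Hence red dies out.

Now let $\lambda<\lambda_\star$. Call a downward path a \emph{piece} if its $\xi$-time is at most $M$ and at most its $\zeta$-time. By Cram\'er's theorem, the probability that a path of length $j$ satisfies the second condition is $(\gamma+o(1))^j$, where $\gamma=4\lambda/(1+\lambda)^2$ if $\lambda>1$ and $\gamma=1$ otherwise. As $m\gamma>1$, we can fix $j$ and $M$ so that the expected number of pieces of length $j$ starting at the root exceeds $1$. Call a vertex of generation $Nj+1$ a \emph{candidate} if its ancestral line consists of $N$ pieces of length $j$ followed by a piece of length $1$, and if the $\zeta$-time from this vertex to its parent exceeds $2M$. Fix $N$ so that the expected number of candidates exceeds $1$. Set
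$$J(u)=\inf\{\xi(u\to w)+C(w)+\zeta(w\to u):\ w=u\text{ or }w\text{ is a descendant of }u\},$$
and \emph{retain} a candidate if $J>2M$ at all its strict ancestors.

The set of retained candidates does not depend on the subtrees rooted at the candidates, because leaving such a subtree costs a $\zeta$-time larger than $2M$. Repeating the construction in these subtrees therefore gives a Galton--Watson process. Only finitely many $w$ satisfy $\xi(u\to w)\leq2M+1$, so by dominated convergence this process is supercritical for small $\rho$. When it survives, there is a ray $0=u_0,u_1,\dots$ made of pieces on which $J>2M$. By Proposition \ref{prop:coupling} (i) and (ii),
$$B(u_k)-\xi(0\to u_{k+1})\geq\min_{i\leq k}\big(J(u_i)+\zeta(u_i\to u_k)-\xi(u_i\to u_{k+1})\big).$$
The pieces contained between $u_i$ and $u_k$ contribute nonnegatively, and the remaining edges lie in at most two pieces. So the lead is positive, and the whole ray turns red by Proposition \ref{prop:coupling} (iii).
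\end{proof}

\subsection{A finite-size criterion}

From now on $d\geq2$. Elements of $\Z^d$ are called sites and elements of $\R^d$ points. Fix a norm $\|\cdot\|$ with closed balls $\B(x,r)$, and set $h_\star=d\max_i\|e_i\|$. A \emph{growth} is a function $\tau:\Z^d\to[0,\infty]$ such that $\tau(0)=0$ and every site $x$ with $\tau(x)<\infty$ is joined to $0$ by a nearest-neighbor path on which $\tau\leq\tau(x)$. The occupation times of our processes are growths. For $h\geq h_\star$ and $x\in\R^d$, set
$$\tau_h(x)=\min\{\tau(u):u\in\Z^d\cap\B(x,h)\}.$$
Given parameters $(h,\ell,L,a,b)$, a point $x$ with $\tau_h(x)<\infty$ is
\begin{itemize}
\item \emph{free} if $\tau_h(y)\leq\tau_h(x)+a\ell$ for every $y\in\B(x,\ell)$, and \emph{blocked} otherwise;
\item \emph{late} if $\tau_h(y)\leq\tau_h(x)-bL$ for some $y\in\B(x,L)$.
\end{itemize}
A point is \emph{irregular} if it is blocked and not late. All other points are \emph{regular}.

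\begin{prop}\label{prop:crit}
Let $0<\eta\leq1/5$ and $\varepsilon>0$. There exist an integer $n\geq12/\eta$ and $p>0$, depending only on $\eta$, $\varepsilon$ and the norm, with the following property. Let $h\geq h_\star$ and $a>0$, and set
$$\ell=nh,\qquad L=n\ell,\qquad b=(1+5\eta)a.$$
For $z\in\R^d$, let $G_z$ be an event of probability at least $1-p$ which depends only on the clocks attached to the sites of $\B(z,3L)$. Then there is an event $\Omega$, determined by the events $G_z$ and of probability at least $1-\varepsilon$, on which the following holds. If $\tau$ is a growth, and all points of $\B(z,L)$ are regular whenever $G_z$ occurs, then
$$\liminf_{\|y\|\to\infty}\frac{\tau(y)}{\|y\|}\leq(1+\eta)a.$$
\end{prop}

The proof is deferred to Section \ref{sec:tech}. To apply the criterion, we always take a point $x\in\B(z,L)$ which is not late and has $t:=\tau_h(x)<\infty$, and show that $x$ is free on $G_z$. We set $\sigma=t-bL$ and $W=bL+a\ell$, and choose a site $x_0\in\B(x,h)$ with $\tau(x_0)=t$. Then
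\begin{equation}\label{eq:window}
\tau(u)>\sigma\ \text{ for every site }u\in\B(x,L),\qquad\text{and}\qquad \sigma+W=t+a\ell.
\end{equation}
Thus, in $\B(x,L)$, only a time interval of deterministic length $W$ matters.

We shall use the large deviation form of the shape theorem (see \cite{GK} and \cite[Section 2]{GM}). There is a norm $\mu$ such that, for every $\delta\in(0,1)$, the set $\mathcal{R}_r$ of sites within $\xi$-time $r$ of the origin satisfies
\begin{equation}\label{eq:shape}
\P\big(\{y\in\Z^d:\mu(y)\leq(1-\delta)r\}\subset\mathcal{R}_r\subset\{y:\mu(y)\leq(1+\delta)r\}\big)\geq1-A_\delta e^{-c_\delta r}
\end{equation}
for all $r\geq0$, with $A_\delta,c_\delta>0$. The same holds for the clocks $\lambda\zeta$. Blue lineages start at sites which have been red, so the Borel--Cantelli lemma gives, almost surely,
\begin{equation}\label{eq:dead}
\text{red dies out}\quad\Longrightarrow\quad\liminf_{\mu(y)\to\infty}\frac{\tau(y)}{\mu(y)}\geq\frac1\lambda.
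\end{equation}

\subsection{Rare conversions}

\begin{proof}[Proof of Theorem \ref{thm:rare}]
Use the norm $\mu$. Choose $\eta\leq1/5$ with $\lambda_0(1+\eta)(1+6\eta)<1-\eta$, set $a=1+\eta$, and take $n,p$ from Proposition \ref{prop:crit}. Let $G_z$ be the event that:
\begin{enumerate}
\item[(1)] $C(u)>W$ for every site $u\in\B(z,2L)$;
\item[(2)] every path in $\B(z,2L)$ whose endpoints are at distance at least $L-4\ell$ has $\zeta$-time larger than $W$;
\item[(3)] for all sites $u,u'\in\B(z,2L)$ with $\|u-u'\|\leq\ell+2h$, there is a path from $u$ to $u'$ in $\B(u,2\ell)$ with $\xi$-time at most $a\ell$.
\end{enumerate}
We have $\lambda_0W\leq\lambda_0(1+\eta)(1+6\eta)L<(1-\eta)L$ and $L-4\ell\geq(1-\eta/3)L$. Also $1+2/n<a<2$. By \eqref{eq:shape} and a union bound over starting sites, (2) and (3) hold with probability at least $1-p/2$ for large $h$, uniformly in $z$ and $\lambda\leq\lambda_0$. Fix such an $h$, and then $\rho_0$ such that (1) has probability at least $1-p/2$ for $\rho\leq\rho_0$.

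Suppose that $G_z$ occurs and let $x$ be as in \eqref{eq:window}. We claim that $B(w)>\sigma+W$ for every site $w\in\B(x,3\ell)$. If the blue lineage of $w$ stays in $\B(x,L)$, this follows from (1) and \eqref{eq:window}. Otherwise, consider the part of the lineage after its last visit outside $\B(x,L)$. Its first site turns blue after time $\sigma$ and is at distance at least $L-h-3\ell\geq L-4\ell$ from $w$. The claim then follows from (2).

Now let $y\in\B(x,\ell)$ and pick a site $y_0\in\B(y,h)$. By (3), there is a path from $x_0$ to $y_0$ in $\B(x,3\ell)$ with $\xi$-time at most $a\ell$. Starting at time $t$, the lead along it is positive by the claim. Proposition \ref{prop:coupling} (iii) gives $\tau_h(y)\leq t+a\ell$, so $x$ is free.

By Proposition \ref{prop:crit}, with probability at least $1-\varepsilon$ we have $\liminf\tau(y)/\mu(y)\leq(1+\eta)^2<1/\lambda$. Red then survives by \eqref{eq:dead}.
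\end{proof}

\subsection{Slow predators}

Here and in Section \ref{sec:gamma}, $\|\cdot\|$ is the supremum norm and $h$ is an even integer. We consider two percolation models on oriented edges:
\begin{enumerate}
\item[(P1)] the open edges defined in the introduction, with $\rho\leq\rho_0$ for a fixed $\rho_0<\rho_c$;
\item[(P2)] edges open independently with a common probability at least $q_1$, for a fixed $q_1$ larger than the critical value $p_c$ of bond percolation on $\Z^d$.
\end{enumerate}
The second model is the epidemic with constant lifetimes. In it, the set of sites reachable from a given site has the law of a bond percolation cluster.

We use two known facts on supercritical epidemics. If $d=2$, the probability that a rectangle of bounded aspect ratio is crossed by an open path in a prescribed direction tends to $1$ as its size tends to infinity (Cox \& Durrett \cite[Section 2]{CD}). If $d\geq3$, there are $k\geq1$ and $\delta>0$ such that, for every $r\geq1$ and all sites $u,w$ of the shell $\{r<\|\cdot\|\leq r+k\}$, an open path leads from $u$ to $w$ within the shell with probability at least $\delta$ (Andjel, Chabot \& Saada \cite[Section 3]{ACS}). These events are increasing, so both facts hold uniformly in (P1) and (P2).

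\begin{lem}\label{lem:perc}
Fix $n\geq60$, and let $\ell=nh$ and $L=n\ell$. Let $U_z$ be the event that the following holds for all sites $x_0\in\B(z,2L)$, $y_0\in\B(x_0,2\ell)$ and $u\in\Lambda:=\B(x_0,3\ell)$: if the set of sites reachable from $u$ by open paths in $\Lambda$ contains $x_0$ and a site at distance $3\ell$ from $x_0$, then it meets $\B(y_0,h/2)$. Then $\P(U_z)\to1$ as $h\to\infty$, uniformly in $z$ and in (P1) and (P2).
\end{lem}

\begin{proof}
Put $r=\|y_0-x_0\|$ and $\mathcal{A}=\{w:r<\|w-x_0\|\leq r+h/2\}\subset\Lambda$.

Let $d=2$ and $g=\lfloor h/8\rfloor$. Then $\mathcal{A}$ contains a square annulus of width $g$ surrounding $\B(x_0,r)$, with center in $g\Z^2$ and inner radius in $g\mathbb{N}$. The number of such annuli that can arise is bounded in terms of $n$. With probability tending to $1$, the four sides of each are crossed clockwise, so each contains a closed open path surrounding its hole. A reachable set as in the statement meets this closed path, and hence contains it. The closed path meets $\B(y_0,h/2)$.

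Let $d\geq3$ and fix $x_0,y_0,u$. The set $\mathcal{A}$ contains $N=\lfloor h/(2k)\rfloor-1$ disjoint shells of width $k$ centered at $x_0$, with positive inner radii. Each contains a site of $\B(y_0,h/2)$, which we call its target, and a reachable set as in the statement meets every shell. At least $(N-1)/2$ shells lie strictly on the same side of $u$. Examine them in order, moving away from $u$. For each one, choose by a fixed rule a site of the shell reached from $u$ by an open path in $\Lambda$ whose other sites lie strictly on the side of $u$, if there is such a site. This choice and all earlier trials are independent of the edges leaving the sites of the shell. So the chosen site is joined to the target with conditional probability at least $\delta$. The implication therefore fails for $(x_0,y_0,u)$ with probability at most $(1-\delta)^{(N-1)/2}$, and there are only polynomially many triples.
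\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slow}]
Red lineages are open paths, which gives (ii). For (i), take $n,p$ from Proposition \ref{prop:crit} with $\eta=1/5$ and $\varepsilon=\theta(\rho_0)/2$. Let $G_z$ be the event that:
\begin{enumerate}
\item[(1)] $U_z$ occurs;
\item[(2)] the sum of all the clocks $\xi(u,w)$ with $u\in\B(z,2L)$ is at most $a\ell$;
\item[(3)] all the clocks $\zeta(u,w)$ with $u\in\B(z,2L)$ exceed $W$.
\end{enumerate}
Choose $h$ large, then $a$ large, then $\lambda_0$ small, so that each condition fails with probability at most $p/3$ for all $\rho\leq\rho_0$ and $\lambda\leq\lambda_0$. Decrease $\lambda_0$ so that also $\lambda_0(1+\eta)a<\min_{\|y\|=1}\mu(y)$.

Work on the event $H$ that infinitely many sites can be reached from $0$ by open paths. Suppose that $G_z$ occurs, let $x$ be as in \eqref{eq:window}, and set $\Lambda=\B(x_0,3\ell)$. All neighbors of sites of $\Lambda$ lie in $\B(x,L)$. By (3) and \eqref{eq:window}, rule 3 changes no site of $\Lambda$ up to time $t+a\ell$. In particular, $x_0$ turns red at time $t$. Let $u$ be the last site of its red lineage at distance $3\ell$ from $x_0$, and let $u=0$ if there is none. Then $\tau(u)\leq t$. The set reachable from $u$ in $\Lambda$ contains $x_0$ and a site at distance $3\ell$ from $x_0$; in the second case this uses $H$.

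Let $y\in\B(x,\ell)$ and let $y_0$ be a site nearest to $y$. By (1), a self-avoiding open path $u=u_0,\dots,u_j$ in $\Lambda$ ends in $\B(y_0,h/2)\subset\B(y,h)$. Put $t_0=t$ and $t_{i+1}=t_i+\xi(u_i,u_{i+1})$, so that $t_j\leq t+a\ell$ by (2). Suppose that $\tau(u_i)\leq t_i$. Then $u_i$ turns red at time $\tau(u_i)$. It is still red at time $\tau(u_i)+\xi(u_i,u_{i+1})$, because the edge is open and rule 3 has not acted. Hence $\tau(u_{i+1})\leq t_{i+1}$. By induction $\tau_h(y)\leq t+a\ell$, so $x$ is free.

By Proposition \ref{prop:crit} and \eqref{eq:dead}, red survives almost surely on $\Omega\cap H$, which has probability at least $\theta(\rho_0)/2$.
\end{proof}

\section{Chase-escape with Gamma clocks}\label{sec:gamma}

\begin{proof}[Proof of Theorem \ref{thm:gamma}]
Since $0<p_c<1$, we may choose $p_c<q_1<q<q_2<1$ such that
$$q_3:=q_2\big(1-(1-q_2)^{2d}\big)<p_c.$$
The Gamma distribution function at $r$ lies between $e^{-r}r^\kappa/\Gamma(\kappa+1)$ and $r^\kappa/\Gamma(\kappa+1)$. Divide all clocks by $q^{1/\kappa}$, which does not affect survival. Then, for every fixed $r>0$,
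\begin{equation}\label{eq:gamma}
\P(\xi\leq r)\to q\quad\text{and}\quad\P(\zeta\leq r)\to q\qquad\text{as }\kappa\to0.
\end{equation}

In this proof an edge is \emph{open} if $\xi\leq1$. Take $n,p$ from Proposition \ref{prop:crit} with $\eta=1/5$ and with $\varepsilon$ equal to half the bond percolation probability at $q_1$. Given $h$, define $a$ by $a\ell=(6\ell+1)^d$. Call $(u,w)$ \emph{dangerous} if $\zeta(u,w)\leq W$ and $\xi(u',w)\leq W$ for some neighbor $u'$ of $w$. Let $G_z$ be the event that:
\begin{enumerate}
\item[(1)] $U_z$ occurs;
\item[(2)] no path of dangerous edges in $\B(z,2L)$ has endpoints at distance at least $L/2$;
\item[(3)] no clock $\xi(u,w)$ with $u\in\B(z,2L)$ belongs to $(1,W]$.
\end{enumerate}

To estimate (2), we use the comparison method of \cite{Kuu}. Suppose that $\P(\xi\leq W)$ and $q':=\P(\zeta\leq W)$ are at most $q_2$, and set $\pi=1-\P(\xi>W)^{2d}$. The families of edges entering distinct sites are independent. Among $j$ given edges entering a site, at least one is dangerous with probability
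$$\pi\big(1-(1-q')^j\big)\leq1-(1-\pi q')^j\leq1-(1-q_3)^j,$$
by concavity in $\pi$. A self-avoiding path uses at most one edge entering each site. Replacing these families, one at a time, by independent edges of probability $q_3$ can therefore only increase the probability that (2) fails. Subcritical clusters have exponentially decaying radius \cite{Men,AB}, so (2) fails with probability at most $AL^de^{-cL}$, where $A,c>0$ depend only on $d$ and $q_3$.

Fix $h$ so that this bound is at most $p/3$, and so that $\P(U_z)\geq1-p/3$ in (P2). This fixes $W$. By \eqref{eq:gamma}, for all small $\kappa$ the open edges fall under (P2), the above bound applies, and (3) fails with probability at most $p/3$. Thus $\P(G_z)\geq1-p$.

Work on the event $H$ that $C(0)>W$ and that infinitely many sites can be reached from $0$ by open paths. Suppose that $G_z$ occurs, let $x$ be as in \eqref{eq:window}, and set $\Lambda=\B(x_0,3\ell)$. We claim that $B(w)>\sigma+W$ for every site $w\in\Lambda$. All blue lineages start at $0$. If $0\in\B(x,L)$, then $\sigma<0$ and $B(w)\geq C(0)>\sigma+W$. Otherwise, suppose that $B(w)\leq\sigma+W$, and consider the blue lineage of $w$ after its last visit outside $\B(x,L-1)$. Each of its sites turned red and then blue during $(\sigma,\sigma+W]$, and all their neighbors were occupied after time $\sigma$. So its edges are dangerous. Its endpoints are at distance at least $L-2-h-3\ell\geq L/2$, contradicting (2). This proves the claim.

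By \eqref{eq:window}, the edges of the red lineage of $x_0$ which lie in $\Lambda$ have $\xi\leq W$, so they are open by (3). As in the proof of Theorem \ref{thm:slow}, for every $y\in\B(x,\ell)$ we obtain a self-avoiding open path in $\Lambda$ from a site occupied by time $t$ to $\B(y,h)$. Its $\xi$-time is at most $(6\ell+1)^d=a\ell$, so the lead along it is positive. Hence $x$ is free.

By Proposition \ref{prop:crit}, on $\Omega\cap H$ infinitely many sites are occupied, and all of them have been red. Since $C(0)$ is independent of the other clocks, this event has probability at least $\varepsilon\,\P(C(0)>W)>0$.
\end{proof}

\section{Proof of the finite-size criterion}\label{sec:tech}

Dividing $\tau$ by $a$, we may assume that $a=1$. Since $d\geq2$, there is $\Delta<\infty$ such that any two points of the unit sphere are joined by a curve on the sphere of length at most $\Delta$. All lengths are measured in the norm $\|\cdot\|$. Set $K=(5/\eta)e^{\Delta/\eta}$, fix an integer $n\geq10(4+\Delta)K$, and define
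$$n_k=2^kn,\qquad h_0=h,\qquad \ell_k=n_kh_k,\qquad L_k=n_k\ell_k,\qquad h_{k+1}=n_{k+1}L_k,$$
$$a_0=1,\qquad a_{k+1}=a_k+\frac{6}{n_{k+1}},\qquad b_0=1+5\eta,\qquad b_{k+1}=b_k-\frac{12}{n_{k+1}}.$$
As $n\geq12/\eta$, we have $a_k\leq1+\eta$ and $1+4\eta\leq b_k\leq2$ for all $k$. \emph{Level $k$} refers to the parameters $(h_k,\ell_k,L_k,a_k,b_k)$. The main step is deterministic.

\begin{lem}\label{lem:step}
Let $\tau$ be a growth, $x\in\R^d$ and $D=10L_k$. Suppose that the points of $\B(x,L_{k+1})$ which are irregular at level $k$ are within distance $D$ of each other and have norm at least $KD$. Then $x$ is regular at level $k+1$.
\end{lem}

\begin{proof}
We drop the index $k$ and use primes for level $k+1$. Write $T=\tau_{h_k}$ and $T'=\tau_{h_{k+1}}$, so that $T'\leq T$. The words free, blocked, late and regular refer to level $k$ unless stated otherwise. Note that $(4+\Delta)KD\leq h'\leq\ell'/4$. We assume that $t:=T'(x)$ is finite and that $x$ is not late at level $k+1$, and we prove that $x$ is free at level $k+1$.

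Let $\gamma:[0,S]\to\R^d$ be a curve parametrized by length, with $T(\gamma(0))<\infty$. Looking for the first blocked point among $\gamma(0),\gamma(\ell),\gamma(2\ell),\dots$, we see that
\begin{equation}\label{eq:curve}
\begin{gathered}
\text{either }\ T(\gamma(S))\leq T(\gamma(0))+a(S+\ell),\\
\text{or some }\gamma(s)\text{ is blocked and satisfies }\ T(\gamma(s))\leq T(\gamma(0))+as.
\end{gathered}
\end{equation}

\emph{Step 1: tracing blocked points back.} Let $w$ be blocked and regular. It is late, so $T(y)\leq T(w)-bL$ for some $y\in\B(w,L)$. Apply \eqref{eq:curve} to the segment from $y$ to $w$. The first alternative is impossible because $a(L+\ell)<bL$. So there are $s\in[0,L]$ and a blocked point $\widehat w$ with $\|\widehat w-w\|\leq L-s$ and $T(\widehat w)\leq T(w)-bL+as$. In particular,
\begin{equation}\label{eq:parent}
T(\widehat w)\leq T(w)-b\|\widehat w-w\|\qquad\text{and}\qquad T(\widehat w)\leq T(w)-(b-a)L.
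\end{equation}
Set
$$\Phi(w)=T(w)+b\|w-x\|,\qquad\mathcal{C}=\{w\in\B(x,L'):\Phi(w)\leq t+8\ell'\}.$$
Since $x$ is not late at level $k+1$, we have $T>t-b'L'=t-bL'+12\ell'$ on $\B(x,L')$. Hence $\mathcal{C}\subset\B(x,L'-2\ell')$. It follows from \eqref{eq:parent} that $\widehat w\in\mathcal{C}$ whenever $w\in\mathcal{C}$. Starting from a blocked point of $\mathcal{C}$, iterate $w\mapsto\widehat w$. Since $T\geq0$, we reach an irregular point of $\mathcal{C}$ after finitely many steps.

If $\mathcal{C}$ has no irregular point, it therefore has no blocked point. In that case set $V=\emptyset$ and go to Step 3. Otherwise, let $c$ minimize $T$ among the irregular points of $\mathcal{C}$, which is possible because $T$ takes finitely many values on $\mathcal{C}$. Let $V$ be the open ball of center $c$ and radius $KD$. By assumption $0\notin V$, and summing \eqref{eq:parent} gives
\begin{equation}\label{eq:cone}
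T(w)\geq T(c)+b(\|w-c\|-D)\qquad\text{for every blocked }w\in\mathcal{C}.
\end{equation}

\emph{Step 2: every blocked $w\in\B(x,L')$ with $\Phi(w)\leq t+7\ell'$ lies in $V$.} Suppose instead that $\|w-c\|\geq KD$, and put $r_0=5D/\eta$. Some site within distance $h$ of $c$ has occupation time $T(c)$, and it is joined to $0$ by a lattice path on which $\tau\leq T(c)$. Viewed as a polygonal line, this path contains a point $y$ with $\|y-c\|=r_0$. Since $h\geq h_\star$, we have $T(y)\leq T(c)$.

Join $y$ to $w$ by the curve $r\mapsto c+r\,e(r)$, $r_0\leq r\leq\|w-c\|$, where the unit vector $e(r)$ moves along the sphere at speed $\eta/r$ until it points towards $w$, and then stays constant. It can do so by the time $r=r_0e^{\Delta/\eta}=KD$. The length of this curve up to radius $r$ is at most $(1+\eta)r$. Since $w$ is blocked, both alternatives in \eqref{eq:curve} provide a blocked point $v=c+r\,e(r)$ with
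\begin{equation}\label{eq:spiral}
T(v)\leq T(c)+a(1+\eta)r+a\ell\leq T(c)+(b-\eta)r+2\ell<T(c)+b(r-D),
\end{equation}
where we used $\eta r\geq5D$.

Either $v$ lies on the segment $[c,w]$, or $r<KD$. In both cases $v\in\B(x,L')$ and $\|v-w\|\leq\|w-c\|-r+2KD$. Using \eqref{eq:spiral}, and then \eqref{eq:cone} for $w$, we get
$$\Phi(v)\leq T(c)+b(\|w-c\|-D)+4KD+b\|w-x\|\leq\Phi(w)+4KD\leq t+8\ell'.$$
So $v\in\mathcal{C}$, and \eqref{eq:spiral} contradicts \eqref{eq:cone} for $v$.

\emph{Step 3: going around $V$.} Let $y\in\B(x,\ell')$, and let $u\in\B(x,h')$ be a site with $\tau(u)=t$. If $u\notin V$, set $x_1=u$. Otherwise, follow a path from $u$ to $0$ on which $\tau\leq t$, and let $x_1$ be a point where it meets $\partial V$. In both cases $T(x_1)\leq t$ and $\|x_1-x\|\leq h'+2KD\leq2h'$. Choose also $y_1\notin V$ with $\|y_1-y\|\leq KD$.

Take the segment from $x_1$ to $y_1$, and replace its part in $V$ by a curve on $\partial V$ of length at most $\Delta KD$. The resulting curve avoids $V$ and has length
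$$S\leq\ell'+h'+(3+\Delta)KD\leq\ell'+2h',$$
so it stays in $\B(x,2\ell')$. A blocked point given by the second alternative of \eqref{eq:curve} would have $\Phi\leq t+aS+2b\ell'\leq t+7\ell'$, which Step 2 forbids. As $\B(y_1,h)\subset\B(y,h')$, we conclude that
$$T'(y)\leq T(y_1)\leq t+a(S+\ell)\leq t+a\ell'+6h'=t+a'\ell'.$$
Thus $x$ is free at level $k+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:crit}]
Let $\Gamma_k$ be a maximal subset of $\R^d$ whose points are at mutual distances larger than $L_k$. The balls $\B(z,L_k)$, $z\in\Gamma_k$, cover $\R^d$. By comparing volumes, a ball of radius $3L_{k+1}$ contains at most $N_k=(7n_{k+1}^3)^d$ points of $\Gamma_k$.

Call $z\in\Gamma_0$ \emph{bad} if $G_z$ fails. Call $z\in\Gamma_{k+1}$ bad if $\B(z,3L_{k+1})$ contains two bad points of $\Gamma_k$ at distance larger than $8L_k$. By induction, whether $z\in\Gamma_k$ is bad depends only on the clocks attached to the sites of $\B(z,4L_k)$. So the supremum $p_k$ over $z\in\Gamma_k$ of the probability that $z$ is bad satisfies $p_{k+1}\leq N_k^2p_k^2$. Since $N_{k+1}=8^dN_k$, the numbers $u_k=N_k^2p_k$ satisfy $u_{k+1}\leq64^du_k^2$. Take
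$$p=\frac{\min(\varepsilon,64^{-d})}{2N_0^2},$$
so that $u_k\leq2^{-k-1}\varepsilon$. Let $\Omega$ be the event that, for every $k$, no bad point of $\Gamma_k$ lies in $\B(0,3L_{k+1})$. Then $\P(\Omega)\geq1-\sum_kN_kp_k\geq1-\varepsilon$.

On $\Omega$, we show by induction that if $z\in\Gamma_k$ is not bad, then all points of $\B(z,L_k)$ are regular at level $k$. For $k=0$ this is the hypothesis. Supp that $z\in\Gamma_{k+1}$ is not bad, and let $x\in\B(z,L_{k+1})$. Every point of $\B(x,L_{k+1})$ which is irregular at level $k$ lies within distance $L_k$ of a bad point of $\Gamma_k\cap\B(z,3L_{k+1})$. These irregular points are therefore within distance $10L_k$ of each other. On $\Omega$, their norms are at least $2L_{k+1}\geq10KL_k$. By Lemma \ref{lem:step}, $x$ is regular at level $k+1$.

In particular, on $\Omega$ the origin is regular at every level. It is never late, since $\tau(0)=0$, so it is free at every level. Hence, for each $k$, there is a site $y_k$ with $\|y_k\|\geq(1-1/n_k)\ell_k$ and $\tau(y_k)\leq(1+\eta)\ell_k$. Letting $k\to\infty$ gives the result.
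\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M.~Aizenman and D.~J.~Barsky, \emph{Sharpness of the phase transition in percolation models}, Comm. Math. Phys., 108 (1987), pp.~489--526.

\bibitem{ACS} E.~D.~Andjel, N.~Chabot and E.~Saada, \emph{A shape theorem for an epidemic model in dimension $d\geq3$}, ALEA Lat. Am. J. Probab. Math. Stat., 12 (2015), pp.~917--953.

\bibitem{Bai} E.~Bailey, E.~Beckman, S.~Hern\'andez-Torres, M.~Junge, A.~Kumar, A.~Lee, D.~Li, t.~queer, A.~Raufov, L.~Reeves and O.~Rondel, \emph{Chase-escape with conversion as a multiple sclerosis lesion model}, arXiv:2507.21235 (2025).

\bibitem{Bor} C.~Bordenave, \emph{Extinction probability and total progeny of predator-prey dynamics on infinite trees}, Electron. J. Probab., 19 (2014), no.~20.

\bibitem{CD} J.~T.~Cox and R.~Durrett, \emph{Limit theorems for the spread of epidemics and forest fires}, Stochastic Process. Appl., 30 (1988), pp.~171--191.

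\bibitem{DS} D.~Dauvergne and A.~Sly, \emph{Spread of infections in a heterogeneous moving population}, Probab. Theory Related Fields, 187 (2023).

\bibitem{DJT} R.~Durrett, M.~Junge and S.~Tang, \emph{Coexistence in chase-escape}, Electron. Commun. Probab., 25 (2020), no.~22.

\bibitem{FS} T.~Finn and A.~Stauffer, \emph{Coexistence in competing first passage percolation with conversion}, Ann. Appl. Probab., 32 (2022); arXiv:2108.10559.

\bibitem{GM} O.~Garet and R.~Marchand, \emph{First-passage competition with different speeds: positive density for both species is impossible}, Electron. J. Probab., 13 (2008); arXiv:math/0608667.

\bibitem{GK} G.~Grimmett and H.~Kesten, \emph{First-passage percolation, network flows and electrical resistances}, Z. Wahrsch. Verw. Gebiete, 66 (1984), pp.~335--366.

\bibitem{HP} O.~H\"aggstr\"om and R.~Pemantle, \emph{Absence of mutual unbounded growth for almost all parameter values in the two-type Richardson model}, Stochastic Process. Appl., 90 (2000), pp.~207--222.

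\bibitem{Kord} G.~Kordzakhia, \emph{The escape model on a homogeneous tree}, Electron. Commun. Probab., 10 (2005), pp.~113--124.

\bibitem{Kor} I.~Kortchemski, \emph{Predator-prey dynamics on infinite trees: a branching random walk approach}, J. Theoret. Probab., 29 (2016); arXiv:1312.4933.

\bibitem{Kuu} K.~Kuulasmaa, \emph{The spatial general epidemic and locally dependent random graphs}, J. Appl. Probab., 19 (1982), pp.~745--758.

\bibitem{Men} M.~V.~Menshikov, \emph{Coincidence of critical points in percolation problems}, Soviet Math. Dokl., 33 (1986), pp.~856--859.

\bibitem{SS} V.~Sidoravicius and A.~Stauffer, \emph{Multi-particle diffusion limited aggregation}, Invent. Math., 218 (2019), pp.~491--571.

\end{thebibliography}

\end{document}
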